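# The maximal distance between Brownian motion and its concave majorant: a proof by records

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Balabdaoui–Pitman stick-breaking formula for the maximal distance between Brownian motion and its concave majorant. We sample the path at independent uniform times, whose record values are exactly the stick-breaking points. One finite bijection then gives an exact identity for each sample size, and its two sides increase to the two sides of the theorem.

## 1. The theorem

Let $B$ be a standard Brownian motion on $[0,1]$, let $\overline B$ be its least concave majorant, and put $M=\sup_u\,(\overline B(u)-B(u))$. Let $M_3$ be the maximum of a standard Brownian excursion.

**Theorem 1** (Balabdaoui and Pitman [4]). *Let $W_1,W_2,\dots$ be independent and uniform on $(0,1)$, and put $L_j=W_j\prod_{i<j}(1-W_i)$. Let $M_{3,1},M_{3,2},\dots$ be independent copies of $M_3$, independent of $(W_j)$. Then*
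$$M\overset d=\max_{j\ge1}\sqrt{L_j}\,M_{3,j}.$$
*Moreover, $M$ is independent of $B(1)$, and the same identity holds for the Brownian bridge from $(0,0)$ to $(1,b)$, for every real $b$.*

As in [4], we use the classical alternative description of $M_3$ as the range of a standard Brownian bridge $\beta$ (Kennedy [10], Vervaat [15]):
$$M_3\overset d=\max\beta-\min\beta. \tag{1}$$
This fact does not involve concave majorants. A short verification is in the appendix.

### Previous proofs

The proof in [4] combines Groeneboom's excursion decomposition on $[0,\infty)$ [9], Doob's space-time transformation, and Suidan's theorem on the lengths of the faces of $\overline B$ [14].

The simplest earlier route I know is that of Pitman and Uribe Bravo [11]. They start from a path transformation for random walks, due to Abramson and Pitman [1]. They prove that the limiting path meets its majorant on a null set and that different excursion intervals have different slopes. They then show that the discrete faces and transformed paths converge, and iterate the transformation. This describes all the faces and excursions, and Theorem 1 follows by Vervaat's theorem. Their argument covers Lévy processes with continuous marginals. It shortens for Brownian motion, but still requires convergence of the faces. The result is extended to exchangeable increments in [2].

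González Cázares and Mijatović [8] found an elementary proof of the stick-breaking description of the majorant itself, avoiding face-by-face convergence. Their theorem does not describe the path beneath the majorant, so it does not give the law of $M$.

### What is new

The new step is to let one sequence of uniform variables supply both the discretization and the stick-breaking process. With a regular grid, one has to find the law of a discrete partition, prove that it converges, and control its small parts. Here every cut point is already in its final position, and the limit is a supremum over an increasing family of sets.

The proof therefore needs no information about the faces or contact set of $\overline B$, no convergence of faces, excursions or partitions, and no estimates. It also extends to every process with exchangeable increments (Section 3).

The finite bijection is classical, and we prove it in full. It is the Bohnenblust–Spitzer rearrangement [13], with unequal time steps as in Brunk [5], composed with the Rényi–Foata correspondence between records and cycles; see also [7] and [1]. Sampling at random times has been combined with Spitzer's identity in [3] to compute moments of occupation times.

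## 2. The proof

For a bounded function $f$ on an interval, and $s<t$, let
$$f_{s,t}(u)=f(u)-f(s)-\frac{u-s}{t-s}\bigl(f(t)-f(s)\bigr),\qquad s\le u\le t,$$
be the height of $f$ above its chord. The least concave majorant $\overline f$ is the upper envelope of the chords of $f$ (a standard fact; see [12, Cor. 17.1.5]). So the **gap** $G(f)=\sup(\overline f-f)$ satisfies
$$G(f)=\sup_{s<t,\ u\in[s,t]}\bigl(-f_{s,t}(u)\bigr). \tag{2}$$
Define the **width** of $f$ on $[s,t]$ by
$$R(f;s,t)=\sup_{u,v\in[s,t]}\bigl(f_{s,t}(u)-f_{s,t}(v)\bigr). \tag{3}$$
For a polygonal path, the gap and the width between two vertices are both attained using vertex times only.

### A finite bijection

Fix vectors $e_1,\dots,e_n\in(0,\infty)\times\mathbb R$. Call them *generic* if sums over disjoint nonempty sets of indices have different slopes.

A *word* $w=w_1\cdots w_n$ is an ordering of the labels $1,\dots,n$. Let $P_w$ be the polygonal path from the origin with successive edges $e_{w_1},\dots,e_{w_n}$.

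Cut $w$ after the label $1$, then after the smallest label in what remains, and so on. For example,
$$5\,3\,1\mid 6\,2\mid 7\,4 .$$
This divides $w$, and hence $P_w$, into *blocks*. Each block ends with its smallest label, and these last labels increase from left to right.

**Lemma.** *For generic vectors there is a bijection $\phi$ of the set of words such that $G(P_{\phi(w)})$ is the largest width of a block of $P_w$.*

*Proof.* Consider one block, with vertices at heights $h_0=0,h_1,\dots,h_k=0$ above its chord. Let $m$ be the first index at which $h_m$ is maximal. Rotate the block by moving its first $m$ edges to the end. The chord is unchanged, and the new heights are the numbers $h_i-h_m$. So the rotated block lies on or below its chord. Its greatest depth below the chord is $\max h_i-\min h_i$, the width of the original block.

Define $\phi(w)$ by rotating every block in this way and then listing the blocks in order of decreasing chord slope. Their chords form a concave majorant of $P_{\phi(w)}$. It is the least one, because any concave majorant lies above every chord. Hence $G(P_{\phi(w)})$ is the largest width of a block of $P_w$.

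The slopes are distinct, so the corners of the majorant of $P_{\phi(w)}$ show where the rotated blocks begin and end. Rotate each of these until its smallest label is last, and list them in increasing order of that label. This recovers $w$. Thus $\phi$ is an injection of a finite set into itself, and so a bijection. ∎

### Proof of Theorem 1

**Step 1: records.** Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$, independent of $B$. Put $T_0=0$, and let $T_j$ be the first term of the sequence that exceeds $T_{j-1}$. Given $T_0,\dots,T_{j-1}$, the value $T_j$ is uniform on $(T_{j-1},1)$. We may therefore take
$$W_j=\frac{T_j-T_{j-1}}{1-T_{j-1}},\qquad L_j=T_j-T_{j-1}.$$

**Step 2: an exact identity for each $n$.** Let $A_n=\{0,U_1,\dots,U_n\}$. Its largest element is a record, say $T_{K_n}$. Let $B_n$ be the polygonal path on $[0,T_{K_n}]$ that interpolates $B$ at the points of $A_n$.

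Give the label $i$ to the edge of $B_n$ ending at time $U_i$, and let $e_i$ be its vector. Then $B_n=P_w$, where $w$ is defined by $U_{w_1}<\dots<U_{w_n}$. We need three observations.

* *The blocks of $P_w$ are the pieces of $B_n$ over $[T_{j-1},T_j]$, for $j\le K_n$.* By the definition of $T_j$, the edge ending at $T_j$ has the smallest label among the edges to the right of $T_{j-1}$.

* *The vectors $e=(e_1,\dots,e_n)$ are almost surely generic.* Given the $U_i$, the slopes of two disjoint nonempty sums are independent nondegenerate Gaussian variables.

* *The word $w$ is uniform and independent of $e$.* Let $V=(e_{w_1},\dots,e_{w_n})$ list the edges from left to right. Its horizontal components $x_k$ are uniform spacings, which are exchangeable. Given these, its vertical components are independent $N(0,x_k)$ variables. So $V$ is exchangeable. The word $w$ is uniform and independent of $B$ and the order statistics of the sample, hence of $V$. Given $w$, the list $e$ is a fixed permutation of $V$, so its conditional law does not depend on $w$.

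Now condition on $e$. Since $\phi$ is a bijection, $\phi(w)$ is also uniform, so $G(P_w)\overset d=G(P_{\phi(w)})$. By the lemma, this says
$$G(B_n)\overset d=\max_{j\le K_n}R(B_n;T_{j-1},T_j). \tag{4}$$

**Step 3: both sides increase.** The left side of (4) is the supremum (2) for $f=B$, with $s,t,u$ restricted to $A_n$. The $j$th term on the right is the supremum (3) for $B$ on $[T_{j-1},T_j]$, with $u,v$ restricted to $A_n$.

Almost surely, the sets $A_n$ increase to a dense subset of $[0,1]$, $K_n\uparrow\infty$, and $B$ is continuous. So the two sides of (4) increase almost surely to the unrestricted suprema, and
$$G(B)\overset d=\sup_{j\ge1}R(B;T_{j-1},T_j). \tag{5}$$
The last supremum is a maximum, because $L_j\to0$ and hence the widths tend to $0$.

**Step 4: scaling.** The sequence $(T_j)$ is independent of $B$. Conditionally on it, independence of increments and Brownian scaling show that
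$$\beta_j(u)=L_j^{-1/2}\,B_{T_{j-1},T_j}(T_{j-1}+uL_j),\qquad 0\le u\le1,$$
are independent standard Brownian bridges. By (1), their ranges $M_{3,j}$ are independent copies of $M_3$, independent of $(W_j)$. Since $G(B)=M$ and $R(B;T_{j-1},T_j)=\sqrt{L_j}\,M_{3,j}$, equation (5) is the required identity.

Finally, (2) shows that adding a linear function does not change the gap. Thus $M=G(\beta)$, where $\beta(u)=B(u)-uB(1)$ is a standard bridge independent of $B(1)$. So $M$ is independent of $B(1)$. For every $b$, the bridge $\beta(u)+bu$ from $(0,0)$ to $(1,b)$ has this same gap $M$. ∎

## 3. An extension

This section is not needed for Theorem 1.

Say that a process has *exchangeable increments* if the joint law of its increments over non-overlapping intervals $I_1,\dots,I_k$, listed in any order, depends only on the lengths $(|I_1|,\dots,|I_k|)$. Examples include all Lévy processes and the empirical distribution function of a uniform sample.

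**Theorem 2.** *Let $X$ be a càdlàg process on $[0,1]$ with $X(0)=0$ and exchangeable increments, independent of $(T_j)$. Then*
$$G(X)\overset d=\sup_{j\ge1}R(X;T_{j-1},T_j).$$

The decompositions in [11] and [2] exclude processes with piecewise linear paths. No such restriction is needed for this identity.

*Proof.* Take $X$, $B$ and $(U_i)$ independent, and run Steps 1–3 with $Y=X+\varepsilon B$ in place of $B$, where $\varepsilon>0$.

In Step 2, the list $V$ is exchangeable because $Y$ has exchangeable increments. The vectors are almost surely generic, as one sees by conditioning on $X$ and the $U_i$.

For Step 3, note that $Y(1)-Y(1-\delta)\overset d=Y(\delta)\to0$ as $\delta\downarrow0$, so $Y(1-)=Y(1)$ almost surely. Approximate any time less than $1$ from the right by points of $\bigcup_nA_n$, and approximate the time $1$ from the left. The times $T_j$ already belong to $\bigcup_nA_n$. So the restricted suprema again increase to the unrestricted ones, and (5) holds for $Y$.

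The map $f\mapsto f_{s,t}$ is linear, and $|f_{s,t}|\le2\sup|f|$. Replacing $Y$ by $X$ therefore changes each side of (5) by at most $4\varepsilon\sup|B|$. Let $\varepsilon\downarrow0$. ∎

## Appendix: verification of (1)

We use the standard construction of the Brownian excursion as the weak limit, as $y\downarrow0$, of $y+\beta$ conditioned to stay positive [6].

For $0<y<x$, the sine series for the transition density of Brownian motion killed on leaving $(0,x)$ gives
$$Q(x,y):=\mathbb P\bigl(0<y+\beta<x\text{ on }[0,1]\bigr)=\frac{2\sqrt{2\pi}}{x}\sum_{k\ge1}\sin^2\!\Bigl(\frac{k\pi y}{x}\Bigr)e^{-k^2\pi^2/(2x^2)}.$$

Let $\rho=\max\beta-\min\beta$. The values of $y$ for which this event occurs form an interval of length $(x-\rho)^+$. Hence
$$\mathbb E(x-\rho)^+=\int_0^xQ(x,y)\,dy=\sqrt{2\pi}\sum_{k\ge1}e^{-k^2\pi^2/(2x^2)}.$$
Differentiating in $x$, and using dominated convergence for the second equality, we get
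$$\mathbb P(\rho\le x)=\frac{\sqrt{2\pi}\,\pi^2}{x^3}\sum_{k\ge1}k^2e^{-k^2\pi^2/(2x^2)}=\lim_{y\downarrow0}\frac{Q(x,y)}{1-e^{-2y^2}}.$$
By the reflection principle, $1-e^{-2y^2}$ is the probability that $y+\beta$ stays positive. So the limit equals $\mathbb P(M_3\le x)$ at every continuity point of that distribution function, which proves (1). ∎
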